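# A factor of two for online batching with Poisson arrivals, and online service in arbitrary metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Ren and Liu study online problems with linear delay and Poisson arrivals of known rates. They prove ratios of expectations below 27.249 for metric facility location, 94.415 for multi-root aggregation on trees, and 24.326 for online service on trees. We reduce the first two ratios to 2. In fact, one deterministic greedy rule, which does not know the rates, has ratio at most 2 for every monotone batch cost. For online service we obtain a ratio below 7 in every finite metric. This also answers their question about general metrics.

## 1. Problems and results

### 1.1 Models

We use the conventions of [1]. There is a finite set $X$ of request types. Type $x$ arrives as a Poisson process of rate $\lambda_x>0$, independently of the other types. Put $\Lambda=\sum_x\lambda_x$.

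The input $I_T$ consists of the arrivals in $[0,T]$. Request $i$ has type $x_i$ and arrival time $a_i$, and it pays $t-a_i$ if served at time $t$. Every request must be served. An online algorithm receives no end-of-input signal, and costs incurred after $T$ count. The offline optimum knows $I_T$. The ratio of expectations is
$$
\mathrm{RoE}=\limsup_{T\to\infty}\frac{\mathbb E[\mathrm{ALG}_T]}{\mathbb E[\mathrm{OPT}_T]}.
$$

**Batching.** A *batch cost* is a function $f\ge0$ on finite multisets of types such that $f(\varnothing)=0$ and $f(B')\le f(B)$ whenever $B'\subseteq B$. At any time, any batch $B$ of pending requests can be served at cost $f(B)$. We write $\mathrm{OPT}_T(f)$ for the offline optimum. Two problems of [1] are special cases:

- *Facility location:* for nonempty $B$, $f(B)=\min_g\{c_g+\sum_{i\in B}d(x_i,g)\}$, where $g$ ranges over the facilities.
- *Multi-root aggregation:* for nonempty $B$, $f(B)$ is the minimum over roots $r$ of the activation cost $c_r$ plus the weight of a cheapest tree connecting $r$ and $B$.

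**Online service.** The types are points of a finite metric $(V,d)$. A server starts at a given point, moves instantaneously, and pays the distance travelled. It serves requests by visiting them and keeps its position between moves.

### 1.2 Previous and new results

The best bounds I know for these three problems are those of Lu, Ren and Liu [1]. They build on the constant ratios of Mari, Pawłowski, Ren and Sankowski for matching [2] and for single-root aggregation on trees [3]. The adversarial guarantees I know for general metrics grow with the instance [4, 5, 6].

| Problem | Bound in [1] | This paper |
|---|---|---|
| Facility location | 27.249; metric costs, known rates | **2**; arbitrary nonnegative costs, unknown rates |
| Multi-root aggregation | 94.415; trees, known rates | **2**; all graphs, unknown rates |
| Online service | 24.326; trees, known rates | **below 7**; all finite metrics, known rates |

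For rooted forests, [1] also proves the ratio $1431/593\approx2.413$, which our bound of 2 improves as well. That paper mentions a companion manuscript on prescribed resource sets, which I have not seen. I know of no later improvement for the three problems in the table, but I could not search the literature.

**Theorem 1.** *Let $f$ be any batch cost and let $F=\max_x f(\{x\})$. Consider the deterministic rule that serves a batch $B$ of pending requests as soon as its total waiting time reaches $f(B)$. For all rates and all $T>0$,*
$$
\mathbb E[\mathrm{ALG}_T]\le 2\Bigl(1+\frac FT\Bigr)\,\mathbb E[\mathrm{OPT}_T(f)].
$$
*Hence $\mathrm{RoE}\le2$. For facility location, and for multi-root aggregation on trees, the rule needs no preprocessing. Its number of arithmetic operations per event is polynomial in the instance size and the number of pending requests.*

Theorem 1 also covers set cover, Steiner forest and joint replenishment with linear delay, since their costs are monotone.

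**Theorem 2.** *For online service in any finite metric with at least two positive-rate sites, there is a deterministic algorithm that knows the rates and has $\mathrm{RoE}<7$.*

### 1.3 Method and credit

Fix a time and condition on the requests that the greedy rule has already served. We show that the pending requests, recorded by type and age, then form a Poisson process conditioned to lie in a downward-closed family.

Next we show that every such conditioned Poisson law is a limit of stationary laws of processes that build feasible dual solutions for the offline problem. Its mean number of points is therefore at most the optimal cost per unit time. So the greedy waiting cost is asymptotically at most the optimum, and its service cost is at most its waiting cost.

The rule generalizes the TCP acknowledgment rule of Dooly, Goldman and Scott [7]. A similar rule for matching is analysed in [2]. The dual constraints are the usual ones for inventory problems; see [8]. The truncated product law is inspired by loss networks [9]. Section 4 uses potential reweighting of distances as in [10], and its pair argument is inspired by the two-site comparison in [1]. The proofs use only standard facts about Poisson processes.

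## 2. A lower bound from any downward-closed family

A *configuration* is a finite multiset of points $(x,r)$ with type $x\in X$ and *height* $r>0$. Write $P'\preceq P$ if $P'$ is obtained from $P$ by deleting some points and lowering some heights. A *down-set* is a nonempty measurable family $K$ of configurations that is closed downward under $\preceq$ and has all heights bounded by some constant $R$.

Define a measure $\mu$ on configurations by
$$
\int g\,d\mu=\sum_{\ell\ge0}\frac1{\ell!}\sum_{\mathbf x\in X^\ell}\lambda_{x_1}\cdots\lambda_{x_\ell}
\int_{(0,\infty)^\ell} g\bigl(\{(x_1,r_1),\dots,(x_\ell,r_\ell)\}\bigr)\,d\mathbf r. \tag{1}
$$
For a down-set $K$, let $z_\ell=\mu\{P\in K:|P|=\ell\}$. Then $z_0=1$ and $z_\ell\le(\Lambda R)^\ell/\ell!$. The *mean size* of $K$ is
$$
m(K)=\frac{\int_K|P|\,d\mu}{\mu(K)}=\frac{\sum_\ell \ell z_\ell}{\sum_\ell z_\ell}.
$$

**Lemma 3.** *Let $K$ be a down-set and let $T,\eta>0$. Using auxiliary randomness, one can assign values $\alpha_i\ge0$ to the requests of $I_T$ so that:*

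1. *for every $t\ge0$, the residual configuration*
$$Q_t=\{(x_i,\ \alpha_i-(t-a_i)):\ a_i\le t<a_i+\alpha_i\}$$
*belongs to $K$;*
2. $\mathbb E\sum_i\alpha_i\ge(m(K)-\eta)T$.

*Proof.* Take a large integer $n$ and put $\varepsilon=T/n$. Divide time into the cells $((q-1)\varepsilon,q\varepsilon]$ for $q=1,\dots,n$.

Create $n$ counters for each type, and let $x(j)$ be the type of counter $j$. Send each request to an independent uniformly random counter of its type. In each cell, a counter of type $x$ receives at least one request with probability
$$p_x=1-e^{-\lambda_x\varepsilon/n}.$$
These events are independent over counters and cells.

A vector $k$ of nonnegative integer counter values is *admissible* if
$$C(k)=\{(x(j),\varepsilon k_j):k_j>0\}\in K.$$
The admissible vectors form a finite downward-closed set. Let $\pi$ be the distribution on this set with weights $\prod_{j:k_j>0}p_{x(j)}$.

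Draw the initial vector from $\pi$, independently of the input. For each cell in turn, update the counters one at a time in a fixed order:

- If $k_j>0$, decrease $k_j$ by one.
- If $k_j=0$ and counter $j$ received a request in this cell, *reset* $k_j$ to the largest value $h$ that keeps the vector admissible. Give the first such request the value $\alpha_i=\varepsilon(h-1)_+$.
- Otherwise leave $k_j=0$.

All other requests get value zero.

*Every update preserves $\pi$.* Fix the other counters and put $p=p_{x(j)}$. The admissible values of $k_j$ are $0,1,\dots,h$, with relative weights $1,p,\dots,p$. The event that $j$ receives a request in this cell is independent of the current vector.

If $h=0$, nothing changes. If $h\ge1$, then after the update:

- value $0$ has weight $(1-p)+p=1$;
- value $h$ has weight $p$, coming from $0$;
- every intermediate value has weight $p$, coming from the value above it.

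So the distribution is unchanged.

*Property 1.* Let $t\le T$ lie in cell $q'$. Suppose request $i$ contributes to $Q_t$, and that it caused a reset to $h$ in cell $q\le q'$. Since $t-a_i>(q'-q-1)\varepsilon$,
$$0<\alpha_i-(t-a_i)<\varepsilon\bigl(h-(q'-q)\bigr).$$
Thus its counter has not been reset again by the end of cell $q'$, and it then has the positive value $h-(q'-q)$. In particular, different points of $Q_t$ use different counters. Therefore $Q_t\preceq C(k)\in K$, where $k$ is the vector after cell $q'$. For $t>T$ we have $Q_t\preceq Q_T$, and $Q_0$ is empty.

*Property 2.* By stationarity, the expected change of $k_j$ in an update is zero. Its expected upward jump therefore equals $\pi(k_j>0)$. Put $m_n=\sum_j\pi(k_j>0)$. The expected sum of all upward jumps is $nm_n$. There are at most as many resets as requests, so
$$
\mathbb E\sum_i\alpha_i\ge\varepsilon nm_n-\varepsilon\Lambda T=(m_n-\varepsilon\Lambda)T.
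$$
It remains to show that $m_n\to m(K)$.

For $\mathbf x\in X^\ell$, let $K_{\mathbf x}\subseteq(0,R]^\ell$ be the set of height vectors that give a configuration in $K$. Let $G_n(\mathbf x)$ count the positive integer vectors $k$ with $\varepsilon k\in K_{\mathbf x}$. Let $N_n(\mathbf x)$ count the tuples of distinct counters with types $\mathbf x$. The total weight of the admissible vectors with exactly $\ell$ positive counters is
$$
z_\ell^{(n)}=\frac1{\ell!}\sum_{\mathbf x\in X^\ell}\frac{N_n(\mathbf x)}{n^\ell}\cdot\prod_{i=1}^\ell\frac{np_{x_i}}{\varepsilon}\cdot\varepsilon^\ell G_n(\mathbf x).
$$
The three factors are bounded above by, and converge to, $1$, $\prod_i\lambda_{x_i}$ and $\operatorname{vol}(K_{\mathbf x})$, respectively.

To check this for the third factor, take the union of the cubes $\prod_i(\varepsilon(k_i-1),\varepsilon k_i]$ counted by $G_n(\mathbf x)$. By downward closure, this union lies in $K_{\mathbf x}$ and contains every positive $\mathbf r$ with $\mathbf r+\varepsilon\mathbf 1\in K_{\mathbf x}$. The latter set has volume $\operatorname{vol}(K_{\mathbf x}\cap(\varepsilon,\infty)^\ell)$, which tends to $\operatorname{vol}(K_{\mathbf x})$.

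Hence $z_\ell^{(n)}\le z_\ell$ and $z_\ell^{(n)}\to z_\ell$. Dominated convergence gives
$$m_n=\frac{\sum_\ell\ell z_\ell^{(n)}}{\sum_\ell z_\ell^{(n)}}\longrightarrow m(K).\qquad\blacksquare$$

Call a configuration *$f$-feasible* if each of its sub-multisets $B$ has total height at most $f(B)$.

**Lemma 4.** *Let $f$ be a batch cost and $K$ a down-set of $f$-feasible configurations. For every $T>0$,*
$$\mathbb E[\mathrm{OPT}_T(f)]\ge m(K)\,T.$$

*Proof.* Take the values from Lemma 3. Suppose a schedule serves $B$ at time $t$, and let $B^+$ consist of the requests $i\in B$ with $\alpha_i>t-a_i$. Since $Q_t$ is $f$-feasible and $f$ is monotone,
$$
\sum_{i\in B}\bigl(\alpha_i-(t-a_i)\bigr)\le\sum_{i\in B^+}\bigl(\alpha_i-(t-a_i)\bigr)\le f(B^+)\le f(B).
$$
Summing over batches shows that every schedule costs at least $\sum_i\alpha_i$, on every realization. Take expectations and let $\eta\to0$. ∎

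## 3. The greedy rule

For use in Section 4, we allow the batch cost to depend on a state. There are finitely many states $s$, each with a batch cost $f_s$, and the initial state is fixed. Serving $B$ in state $s$ costs $f_s(B)$ and leads to a state determined by $s$ and the types in $B$. Theorem 1 needs only one state.

Fix $\theta>0$. The *surplus* of a nonempty pending batch $B$ at time $t$ in state $s$ is
$$\sum_{i\in B}(t-a_i)-\theta f_s(B).$$

> **Greedy$_\theta$.** Whenever some nonempty pending batch has nonnegative surplus, serve a batch of maximum surplus. Repeat until no such batch remains.

Ties are broken by a fixed order on multisets of (type, arrival time) pairs, say the lexicographic order of their sorted lists. Surpluses are continuous between events and every service removes a request, so the run is well defined.

Let $W$ be the total waiting cost and put $F=\max_{s,x}f_s(\{x\})$. Three facts follow directly from the rule.

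- **(G1)** The total service cost is at most $W/\theta$.
- **(G2)** After the services at any time, the pending requests, with their ages as heights, are $\theta f_s$-feasible for the current state $s$.
- **(G3)** No request waits longer than $\theta F$. In particular, every finite input is completed without an end signal.

**Lemma 5.** *Fix an input and a time $t$. Among the requests still pending after the services at time $t$, delete some and postpone the arrivals of some others. Then Greedy$_\theta$ performs exactly the same services through time $t$.*

*Proof.* Suppose the two runs have performed the same services so far, so they are in the same state. Undoing the postponements maps each pending batch of the modified run to a pending batch of the original run with the same types. The surplus does not decrease under this map. It strictly increases if the batch contains a postponed request.

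Consequently, if the original run has no batch of nonnegative surplus, neither does the modified run.

Suppose instead that the original run now serves $B$, at a time at most $t$. No request of $B$ was changed, so $B$ is available in the modified run with the same surplus and is a maximizer there. Any other maximizer in the modified run contains no postponed request, so it is also a maximizer in the original run. The fixed order therefore selects $B$ in both runs. Induction over the services finishes the proof. ∎

**Proposition 6.** *For every $T>0$, the waiting cost of Greedy$_\theta$ on $I_T$ satisfies*
$$
\mathbb E[W]\le\Bigl(1+\frac{\theta F}{T}\Bigr)\max_s\mathbb E[\mathrm{OPT}_T(\theta f_s)].
$$
*Here $\mathrm{OPT}_T(\theta f_s)$ is the optimum of the batching problem with the fixed cost $\theta f_s$.*

*Proof.* Put $U=\max_s\mathbb E[\mathrm{OPT}_T(\theta f_s)]/T$. Fix $t\in(0,T]$, and let $P_t$ be the set of requests pending after the services at time $t$. We claim that $\mathbb E|P_t|\le U$.

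Almost surely no request arrives exactly at $t$. Represent each earlier request by its type and its age at time $t$. The input so far is then a configuration $I$ with law $e^{-\Lambda t}\mu_t$, where $\mu_t$ is the restriction of $\mu$ to configurations with heights at most $t$. Let $\operatorname{pend}(I)\subseteq I$ be its pending part.

For a configuration $A$ with heights at most $t$, define
$$
K_A=\{P:\ P\text{ has heights at most }t\text{ and }\operatorname{pend}(A\uplus P)=P\}.
$$
This condition is measurable in $(A,P)$, because for given types the run is determined by finitely many linear comparisons of arrival times.

Suppose $K_A$ is nonempty. Lowering an age means postponing an arrival, so Lemma 5 shows that $K_A$ is a down-set. The lemma also shows that, for every $P\in K_A$, the run on $A\uplus P$ agrees through time $t$ with the run on $A$ alone. All these runs are therefore in one common state $s$ at time $t$. By (G2), every member of $K_A$ is $\theta f_s$-feasible. Lemma 4 now gives $m(K_A)\le U$, that is,
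$$
\int_{K_A}|P|\,d\mu_t(P)\le U\,\mu_t(K_A). \tag{2}
$$
This inequality also holds when $K_A$ is empty.

Definition (1) and the identity $\frac1{n!}\binom n\ell=\frac1{\ell!\,(n-\ell)!}$ give the standard splitting formula: for measurable $g\ge0$,
$$
\int\sum_{P\subseteq I}g(I\setminus P,P)\,d\mu_t(I)=\iint g(A,P)\,d\mu_t(P)\,d\mu_t(A).
$$
Almost every $I$ has distinct points. For such $I$, exactly one subset $P\subseteq I$ satisfies $P\in K_{I\setminus P}$, namely $\operatorname{pend}(I)$. Apply the formula with $g=|P|\,\mathbf 1[P\in K_A]$ and with $g=\mathbf 1[P\in K_A]$. This gives
$$
\mathbb E|P_t|=e^{-\Lambda t}\int\!\!\int_{K_A}|P|\,d\mu_t(P)\,d\mu_t(A),
\qquad
1=e^{-\Lambda t}\int\mu_t(K_A)\,d\mu_t(A).
$$
Together with (2), these identities prove the claim.

Finally, (G3) gives $W\le\int_0^T|P_t|\,dt+\theta F|P_T|$. Hence $\mathbb E[W]\le(T+\theta F)U$. ∎

### Proof of Theorem 1

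Use one state and $\theta=1$. By (G1), $\mathrm{ALG}_T\le2W$, and Proposition 6 gives the stated inequality.

We turn to the implementation. By monotonicity, an arrival cannot create a positive surplus. With only one state, a service cannot create one either. A batch $B$ that is served is therefore served exactly at time
$$t(B)=\frac{f(B)+\sum_{i\in B}a_i}{|B|}.$$
Almost surely these numbers are distinct for distinct subsets of the input, so tie-breaking does not matter.

After each arrival or service, find the pending batch minimizing $t(B)$. Serve it at that time, unless another request arrives first. It suffices to minimize $f(B)+\sum_{i\in B}a_i$ separately for each size $|B|=k$.

- For facility location, try each facility $g$ and take the $k$ smallest values of $a_i+d(x_i,g)$.
- For multi-root aggregation on a tree, try each root. For each vertex $v$ and count $j$, compute the minimum, over choices of $j$ pending requests in the subtree of $v$, of their arrival-time sum plus the cost of connecting them to $v$. Start with the earliest requests at $v$ itself. Merge the children by min-plus convolution, paying for a child edge exactly when its count is positive. Finally add the activation cost.

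Both computations are polynomial. ∎

**The constant 2 is tight for this rule.** Take one type of rate $\lambda$, and let $f(B)=1$ for nonempty $B$. This is an instance of both problems. A request with no other arrival within one time unit costs the rule exactly 2. The optimum pays at most 1 per request. So $\mathrm{RoE}\ge2e^{-2\lambda}$, which tends to 2 as $\lambda\to0$.

## 4. Online service in arbitrary metrics

In this section, $\mathrm{OPT}_T$ without an argument is the optimum of the mobile-server problem. Let $\Delta$ be the diameter of the metric, and put
$$
\nu_x=\frac{\lambda_x}{\Lambda},\qquad M=\Lambda\sum_{x,y}\nu_x\nu_y\,d(x,y)>0.
$$
Moving to each request as it arrives has expected cost at most $MT+\Delta$.

Given the input, fix an optimal trajectory, with movement $S$ and waiting $D$. Thus $\mathrm{OPT}_T=S+D$. We may assume that it finishes by time $T$, since later moves can be performed at $T$.

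### 4.1 The algorithm

Define
$$
\Phi(v)=\sum_x\nu_x\,d(v,x),\qquad \delta(u,v)=d(u,v)+\Phi(v)-\Phi(u).
$$
Since $\Phi$ is 1-Lipschitz, $0\le\delta\le2\Delta$. The function $\delta$ satisfies the directed triangle inequality. By telescoping, the $\delta$-length and the $d$-length of any walk differ by at most $\Delta$. The purpose of the reweighting is the identity
$$
\sum_x\lambda_x\,\delta(s,x)=\Lambda\Phi(s)+M-\Lambda\Phi(s)=M\qquad\text{for every }s\in V. \tag{3}
$$

Let the state be the server's position. Let $f_s(B)$ be the minimum $\delta$-length of a walk that starts at $s$ and visits every location in $B$. This is a batch cost. To serve $B$, the server follows a fixed minimizing walk and stays at its end.

> **Algorithm.** If $M\le20$, move to each request as it arrives. If $M>20$, run Greedy$_{2/3}$ with the costs $f_s$.

If the server happens to visit a request before the rule selects it, the algorithm keeps that request pending in its records. The true waiting cost is then at most the recorded cost $W$.

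### 4.2 Cutting a trajectory into batches

**Lemma 7.** *For every $s\in V$ and $T>0$,*
$$
\mathbb E\bigl[\mathrm{OPT}_T(\tfrac23f_s)\bigr]\le\mathbb E[\mathrm{OPT}_T]+T\sqrt{4M/3}+3\Delta.
$$

*Proof.* Fix a nonempty input. List its requests in the order in which the optimal trajectory serves them, with locations $y_1,\dots,y_n$ and service times $t_1\le\dots\le t_n\le T$. Put
$$
\rho_k=\delta(s,y_k),\qquad S'=\sum_{k<n}\delta(y_k,y_{k+1})\le S+\Delta,\qquad v=\sqrt{3M/4}.
$$
The triangle inequality and $\delta\ge0$ give
$$(\rho_{k+1}-\rho_k)_+\le\delta(y_k,y_{k+1}). \tag{4}$$

For $k<n$, set $u_k=1$ if $\rho_k=0$, and otherwise set
$$
u_k=\frac{\tfrac12(\rho_{k+1}-\rho_k)_++v\,(t_{k+1}-t_k)}{\rho_k}.
$$
Place consecutive half-open intervals of lengths $u_1,\dots,u_{n-1}$ on the real line. Draw $\xi$ uniformly from $[0,1)$, and cut the list after request $k$ if the $k$th interval meets $\mathbb Z+\xi$. Serve each resulting block as one batch, at the original service time of its last member.

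*Service cost.* By (4), the $f_s$-costs of the blocks sum to at most $\rho_1+S'+\sum_{k\text{ cut}}\rho_k$. A cut after $k$ has probability at most $u_k$. Using (4) again, the expected sum is at most
$$
\rho_1+S'+\sum_{k<n}\rho_ku_k\le2\Delta+\tfrac32S'+vT. \tag{5}
$$

*Waiting cost.* Fix $k$. For $j\ge k$ put $\zeta_j=(1-u_k-\dots-u_{j-1})_+$, so that $\zeta_k=1$. This is the probability that $k$ and $j$ lie in the same block. The expected additional wait of request $k$ is therefore
$$\sum_{j=k}^{n-1}(t_{j+1}-t_j)\,\zeta_{j+1}.$$
We claim that
$$
2v\,(t_{j+1}-t_j)\,\zeta_{j+1}\le\rho_j\zeta_j^2-\rho_{j+1}\zeta_{j+1}^2. \tag{6}
$$
This is clear if $\zeta_{j+1}=0$. Otherwise $\rho_j>0$ and $\zeta_j=\zeta_{j+1}+u_j$. Since $\zeta_{j+1}\le1$,
$$
\begin{aligned}
\rho_j\zeta_j^2&\ge\rho_j\zeta_{j+1}^2+2\rho_ju_j\zeta_{j+1}\\
&=\rho_j\zeta_{j+1}^2+(\rho_{j+1}-\rho_j)_+\,\zeta_{j+1}+2v(t_{j+1}-t_j)\zeta_{j+1}\\
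&\ge\rho_{j+1}\zeta_{j+1}^2+2v(t_{j+1}-t_j)\zeta_{j+1}.
\end{aligned}
$$
This proves (6). Summing (6) over $j$ bounds the expected additional wait of request $k$ by $\rho_k/(2v)$.

Multiply (5) by $2/3$ and add the waiting cost. On every input we obtain
$$
\mathrm{OPT}_T(\tfrac23f_s)\le S+D+3\Delta+\tfrac23vT+\frac1{2v}\sum_{i\in I_T}\delta(s,x_i).
$$
By (3), the last sum has expectation $MT$. Finally, $\tfrac23v+M/(2v)=\sqrt{4M/3}$. ∎

### 4.3 A lower bound in terms of $M$

**Lemma 8.** *Let $L=\liminf_{T\to\infty}\mathbb E[\mathrm{OPT}_T]/T$. Then*
$$L\ge2.89\,\min\Bigl\{\frac M{20},\ \sqrt{\frac M{20}}\Bigr\}.$$

*Proof.* We apply Lemma 3 to pairs of consecutive requests.

*Two Poisson processes of pairs.* Extend the input to $[0,\infty)$. Number the arrivals $a_1<a_2<\cdots$ and put $a_0=0$. The gaps are independent exponentials of rate $\Lambda$. The locations are independent with law $\nu$, and are independent of the gaps.

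*Pair $i$* consists of requests $i$ and $i+1$, and its *class* is $i\bmod2$. For $e\in\{0,1\}$, define a clock $c_e(t)$ that starts at zero and runs at unit speed exactly during the gaps $(a_{i-1},a_i)$ with $i\equiv e\pmod 2$. Then
$$c_0(t)+c_1(t)=t.$$
If pair $i$ has class $e$, then $c_e$ is constant on $[a_i,a_{i+1}]$. Call this value $b_i$.

The pairs of one class are disjoint, and their times $b_i$ are partial sums of independent exponentials of rate $\Lambda$. So in its own clock, each class is a Poisson input with types $(x,y)$ and rates $\Lambda\nu_x\nu_y$. We ignore pairs with $x=y$ and give them value zero.

*Values for the pairs.* Fix $\gamma>0$. Let $K$ be the down-set of pair configurations satisfying
$$\sum_{((x,y),r)\in P}\frac r{d(x,y)}\le\frac\gamma M.$$
The volume formula for a simplex gives $z_\ell=\gamma^\ell/(\ell!)^2$. Thus $m(K)=\beta(\gamma)$, where
$$
Z(\gamma)=\sum_{\ell\ge0}\frac{\gamma^\ell}{(\ell!)^2},\qquad\beta(\gamma)=\frac{\gamma Z'(\gamma)}{Z(\gamma)}.
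$$
Apply Lemma 3 to each class with horizon $T/2$, and give later pairs value zero. The values have total expectation at least $(\beta(\gamma)-\eta)T$. By property 1, each value is at most $\gamma\Delta/M$.

Let $G$ be the set of pairs with both members in $I_T$. In class $e$, the pairs with $b_i\le T/2$ are the first $N_e$ pairs, where $N_e$ is Poisson with mean $\Lambda T/2$. The set $G$ contains an initial segment of at least $|I_T|/2-1$ pairs of each class. Both $N_e$ and $|I_T|/2$ have mean $\Lambda T/2$ and standard deviation $O(\sqrt T)$. Hence, as $T\to\infty$,
$$
\mathbb E\sum_{i\in G}\alpha_i\ge(\beta(\gamma)-\eta)T-O(\sqrt T). \tag{7}
$$

*Charging the optimum.* Consider a pair $i\in G$ of class $e$. Let $\tau_i$ be the later of its two service times, and put $w_i=c_e(\tau_i)-b_i$. One of its members waits $w_i$ units as measured by $c_e$. Each request belongs to at most one pair of each class, and the two clocks sum to real time. Therefore
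$$\sum_{i\in G}w_i\le D.$$

Let each unit of movement at time $t$ pay the amount
$$\frac{\bigl(\alpha_i-(c_e(t)-b_i)\bigr)_+}{d(x_i,x_{i+1})}$$
to every pair $i$ of positive value with $b_i\le c_e(t)$, where $e$ is the class of $i$. By property 1 of Lemma 3, one unit of movement pays at most $\gamma/M$ to each class.

Between serving the two members of a pair $i\in G$, the server travels at least $d(x_i,x_{i+1})$. It does so at times in $[a_i,\tau_i]$. The pair therefore receives at least $(\alpha_i-w_i)_+$. It follows that
$$
\sum_{i\in G}\alpha_i\le D+\frac{2\gamma}MS\le\max\{1,2\gamma/M\}\,\mathrm{OPT}_T.
$$
Combining this with (7) and letting $\eta\to0$ gives
$$
L\ge\frac{\beta(\gamma)}{\max\{1,2\gamma/M\}}\qquad\text{for every }\gamma>0. \tag{8}
$$

*The constant.* For $\ell=0,\dots,8$, the terms of $Z(10)$, to three decimals, are
$$1,\ \ 10,\ \ 25,\ \ 27.778,\ \ 17.361,\ \ 6.944,\ \ 1.929,\ \ 0.394,\ \ 0.062.$$
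Each later term is less than one eighth of its predecessor. Thus $Z(10)<90.5$ and $10Z'(10)>262$, so $\beta(10)>2.89$. If $M\le20$, taking $\gamma=10$ in (8) proves the lemma.

For $M>20$, expanding the exponential shows that
$$Z(y^2)=\frac1\pi\int_0^\pi e^{2y\cos\varphi}\,d\varphi.$$
This is a moment generating function, so its logarithm is convex in $y$. Hence $\beta(y^2)/y=\frac12\frac d{dy}\log Z(y^2)$ is nondecreasing. Taking $\gamma=M/2$ in (8) gives
$$L\ge\beta(M/2)\ge\beta(10)\sqrt{M/20}.\qquad\blacksquare$$

### 4.4 Proof of Theorem 2

By Lemma 8, $L>0$, so additive constants do not affect the ratio.

If $M\le20$, the algorithm has expected cost at most $MT+\Delta$. Therefore
$$\mathrm{RoE}\le\frac ML\le\frac{20}{2.89}<6.93.$$

If $M>20$, then (G1) bounds the total $\delta$-length of the server's walk by $\frac32W$. Thus $\mathrm{ALG}_T\le\frac52W+\Delta$. Here $F\le2\Delta$, so Proposition 6 and Lemma 7 give
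$$
\mathbb E[\mathrm{ALG}_T]\le\frac52\Bigl(1+\frac{4\Delta}{3T}\Bigr)\Bigl(\mathbb E[\mathrm{OPT}_T]+T\sqrt{4M/3}+3\Delta\Bigr)+\Delta.
$$
By Lemma 8,
$$
\mathrm{RoE}\le\frac52\Bigl(1+\frac{\sqrt{4M/3}}L\Bigr)\le\frac52\Bigl(1+\frac{\sqrt{80/3}}{2.89}\Bigr)<6.97.\qquad\blacksquare
$$

## 5. Scope

All guarantees are against the unrestricted offline optimum and include the full cost of completing the input. Unlike the algorithms of [1], ours make their spatial choices online rather than fixing them in advance.

Polynomial running time is claimed for facility location and for multi-root aggregation on trees. For aggregation in general graphs and for online service, the rule solves a finite prize-collecting problem exactly, and no polynomial bound is claimed. The constant 2 is tight for the greedy rule, but I do not claim that 2 or 7 is optimal among all online algorithms.

## References

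1. T. Lu, R. Ren, S. Liu. Online network design with additive delays and Poisson arrivals. arXiv, November 2026.
2. M. Mari, M. Pawłowski, R. Ren, P. Sankowski. Online matching with delays and stochastic arrival times. AAMAS 2023.
3. M. Mari, M. Pawłowski, R. Ren, P. Sankowski. Online multi-level aggregation with delays and stochastic arrivals. ISAAC 2024.
4. M. Bienkowski, M. Böhm, J. Byrka, J. Marcinkowski. Online facility location with linear delay. APPROX/RANDOM 2022.
5. Y. Azar, N. Touitou. Beyond tree embeddings: a deterministic framework for network design with deadlines or delay. FOCS 2020.
6. N. Touitou. Improved and deterministic online service with deadlines or delay. STOC 2023.
7. D. Dooly, S. Goldman, S. Scott. On-line analysis of the TCP acknowledgment delay problem. *Journal of the ACM* 48, 2001.
8. R. Levi, R. Roundy, D. Shmoys. Primal-dual algorithms for deterministic inventory problems. *Mathematics of Operations Research* 31, 2006.
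9. F. P. Kelly. Loss networks. *Annals of Applied Probability* 1, 1991.
10. D. B. Johnson. Efficient algorithms for shortest paths in sparse networks. *Journal of the ACM* 24, 1977.
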